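\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\spn}[1]{\langle #1\rangle}
\title{On the smallest blocking sets in non-Desarguesian affine planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
In this paper, we study how few points can meet every line of a finite affine plane of order $n$. In the Desarguesian plane, $2n-1$ points are needed. For arbitrary planes, the known lower bound is about $n+\sqrt n$, while the smallest known examples have about $4n/3$ points. We show that the lower bound has the correct order in its second term: for every prime power $q\geq 3$, we construct an affine plane of order $n=q^2$ with a blocking set of size $n+3\sqrt n-2$.

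We also construct small multiple blocking sets in the same plane, and we use linear blocking sets in Andr\'e planes to obtain affine blocking sets of size $(1+o(1))n$ for infinitely many non-square orders $n$ in every characteristic.
\end{abstract}

\section{Introduction}
Throughout, $q$ is a power of the prime $p$, and $AG(2,n)$ and $PG(2,n)$ are the Desarguesian affine and projective planes of order $n$. A \emph{$t$-fold blocking set} of a plane is a point set with at least $t$ points on every line; for $t=1$, we speak of a \emph{blocking set}. If affine planes of order $n$ exist, we write $b(n)$ for the smallest size of a blocking set in any one of them.

Two intersecting lines of an affine plane of order $n$ form a blocking set of size $2n-1$. By a classical result of Jamison and of Brouwer and Schrijver, extended to $t>1$ by Bruen, this is optimal in the Desarguesian case.

\begin{theorem}\label{th:jam}\cite{Jamison,BS,Bruen}
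A $t$-fold blocking set of $AG(2,n)$ has at least $(t+1)n-t$ points. In particular, a blocking set of $AG(2,n)$ has at least $2n-1$ points.
\end{theorem}

The proofs use polynomials over $\F_n$. For an arbitrary affine plane, only counting arguments are available, and the resulting bound, which goes back to Bruen and Thas, is much weaker.

\begin{theorem}\label{th:low}\cite{BT}
A blocking set of an affine plane of order $n>4$ has more than $n+\sqrt n$ points.
\end{theorem}

\begin{remark}
We recall the argument. Let the set have $n+k$ points, and let $i_\ell$ of them lie on the line $\ell$. The $n-1$ other lines parallel to $\ell$ are blocked, so $1\leq i_\ell\leq k+1$. Since $\sum (i_\ell-1)=k(n+1)$ and $\sum i_\ell(i_\ell-1)=(n+k)(n+k-1)$, we find $(n+k)(n+k-1)\leq k(k+1)(n+1)$, that is, $k^2\geq n-1+k(1-2/n)$. For $n>4$, this gives first $k\geq 2$ and then $k^2>n$.
\end{remark}

Bruen and de Resmini \cite{BR} showed that the bound $2n-1$ fails in non-Desarguesian planes of order $9$. The strongest construction that we know of is due to De Beule, H\'eger, Sz\H{o}nyi and Van de Voorde, who worked in the Hall planes.

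\begin{theorem}\label{th:dhsv}\cite{DHSV}
For $q\geq 3$, there is an affine plane of order $q^2$ with a blocking set of size at most $4q^2/3+5q/3$.
\end{theorem}

These results leave open even the main term of $b(q^2)$. In particular, they do not decide whether some bound $cn$, with $c>1$, holds in all affine planes of large order $n$.

The purpose of Section \ref{sec:square} is to settle this problem. We prove in Theorem \ref{th:main} and Corollary \ref{cor:main} that
$$q^2+q+1\leq b(q^2)\leq q^2+3q-2$$
for every prime power $q\geq 3$. So no such constant $c$ exists, and $b(n)-n$ has order exactly $\sqrt n$ when $n$ is the square of a prime power. Theorem \ref{th:tfold} gives $t$-fold blocking sets in the same plane that lie below the bound of Theorem \ref{th:jam} for all $t\leq q/3$. In Section \ref{sec:andre}, we turn to other orders, and we prove that $b(n)<n+3n/(q-1)$ if $n=q^h$ with $h>q$.

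Like Lavrauw, Storme and Van de Voorde \cite{LSV}, we make use of linear blocking sets. By field reduction, the linear blocking sets of Lunardon \cite{Lunardon} become subspaces over a subfield. In \cite{LSV}, this is used to construct, for a given non-trivial small linear blocking set, a second one that meets it in $2\pmod p$ points, which shows that the first is not a word of the code generated by the lines. Thus the intersection of two linear sets can be steered in a way that the intersection of a linear set with a line cannot. In a plane obtained by replacing a net, the new lines are themselves linear sets. We steer the intersections of a linear blocking set with a whole parallel class of new lines, so that almost all lines of the class are blocked, but not all of them.

The planes that we use are known: they come from the constructions of Hall \cite{Hall}, Ostrom \cite{Ostrom} and Andr\'e \cite{Andre}. Following a small blocking set through a net replacement is also the strategy of \cite{DHSV}, where a positive proportion of the relevant new lines remains unblocked. The new point here is that this proportion can be reduced to $1/q$.

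\section{Small blocking sets in an affine plane of order $q^2$}\label{sec:square}
In this section, we construct a projective plane of order $q^2$ and a small point set that meets all of its lines but one. The last step is the following standard observation, which is also used in \cite{BB,DHSV}.

\begin{lemma}\label{lem:trade}
Let $S$ be a point set in a projective plane $\Pi$, and let $P\notin S$ be a point. Suppose that exactly $u\geq 1$ lines are disjoint from $S$, and that all of them pass through $P$. If $\ell_0$ is one of these lines, then the affine plane $\Pi\setminus \ell_0$ has a blocking set of size $|S|+u-1$.
\end{lemma}
\begin{proof}
On each of the other $u-1$ lines, add to $S$ one point different from $P$. The new set is disjoint from $\ell_0$ and meets every other line.
\end{proof}

Let $q\geq 3$, let $E$ be a $2$-dimensional vector space over $\F_q$, and fix a non-zero vector $e\in E$. A \emph{direction} is a $1$-dimensional subspace of $E$. Fix an irreducible polynomial $f(X)=X^2-\tau X+\delta$ over $\F_q$. Let $\mathcal H$ consist of the scalar maps of $E$ and the linear maps of $E$ with characteristic polynomial $f$. This is the spread set of the Hall plane.

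\begin{lemma}\label{lem:hall}
For all $m,w\in E$ with $m\neq 0$, there is exactly one $M\in\mathcal H$ with $Mm=w$. The difference of two distinct elements of $\mathcal H$ is invertible.
\end{lemma}
\begin{proof}
A map with characteristic polynomial $f$ has no eigenvector in $E$. So if $w\in\spn m$, then $M$ must be scalar, and exactly one scalar map will do. If $w\notin\spn m$, then $M$ is not scalar, and the Cayley--Hamilton theorem forces $Mw=\tau w-\delta m$. The images of the basis $m,w$ determine $M$, and this map has characteristic polynomial $f$. The second statement follows from the uniqueness in the first.
\end{proof}

For $x\in E$, let $M_x$ be the element of $\mathcal H$ with $M_xe=x$. On the point set $E\times E$, we define two types of lines:
\begin{itemize}
\item \emph{type I}: the sets $\{(x,M_xm+c)\mid x\in E\}$, with $m\in E\setminus\spn e$ and $c\in E$;
\item \emph{type II}: the sets $(x+L)\times(y+L)$, with $x,y\in E$ and $L$ a direction.
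\end{itemize}
This is Ostrom's derivation \cite{Ostrom}, applied to the dual of the Hall plane. For completeness, we check that it gives a plane.

\begin{lemma}\label{lem:plane}
The lines of types I and II make $E\times E$ an affine plane of order $q^2$.
\end{lemma}
\begin{proof}
There are $q^4$ points and every line has $q^2$ points, so it suffices to show that two distinct points $(x,y)$ and $(x',y')$ are on exactly one line.

They are on a line of type II if and only if $x-x'$ and $y-y'$ are linearly dependent, and this line is then unique. They are on a line of type I with parameter $m$ if and only if $x\neq x'$ and $(M_x-M_{x'})m=y-y'$. For $x\neq x'$, this equation has a unique solution $m\in E$ by Lemma \ref{lem:hall}. Since $(M_x-M_{x'})e=x-x'$, the solution is outside $\spn e$ if and only if $x-x'$ and $y-y'$ are linearly independent.
\end{proof}

Let $\Pi$ be the projective completion of this plane. The lines of type II with a given direction $L$ form a parallel class, and we write $P_L$ for their point at infinity.

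We call a pair $(\alpha,\beta)$ of non-zero elements of $\F_q$ \emph{admissible} if $\beta=\tau-\delta/\alpha$.

\begin{lemma}\label{lem:pairs}
If $(\alpha,\beta)$ is admissible, then $\alpha\neq\beta$. There are $\lfloor q/3\rfloor$ admissible pairs for which the sets $\{\alpha,\beta\}$ are pairwise disjoint.
\end{lemma}
\begin{proof}
We have $\alpha(\alpha-\beta)=f(\alpha)\neq 0$. The map $\alpha\mapsto\tau-\delta/\alpha$ is injective on $\F_q^*$, so there are at least $q-2$ admissible pairs, and each of them shares an element with at most two others. A greedy choice gives $\lceil (q-2)/3\rceil=\lfloor q/3\rfloor$ disjoint pairs.
\end{proof}

\begin{definition}\label{def:B}
Let $(\alpha,\beta)$ be admissible and let $v\in E\setminus\spn e$. Put
$$X=\{\alpha e,\beta e\}\cup(\spn v\setminus\{0\}).$$
Put $L_{\alpha e}=\spn v$, and $L_x=\spn{x-\alpha e}$ for the other elements $x$ of $X$. We define
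$$B=B(\alpha,\beta,v)=\bigcup_{x\in X}\{x\}\times L_x .$$
\end{definition}

Note that $|X|=q+1$ and $|B|=q^2+q$. We have $L_{\alpha e}=\spn v$ and $L_{\beta e}=\spn e$, and the $q-1$ non-zero vectors $x\in\spn v$ give the remaining $q-1$ directions. Hence every direction is equal to $L_x$ for exactly one $x\in X$.

\begin{lemma}\label{lem:typeI}
Every line of type I meets $B$.
\end{lemma}
\begin{proof}
Let $T$ be the linear map of $E$ with $Te=\alpha e$ and $Tv=\beta v$. We claim that
\begin{equation}\label{eq:image}
(M_x-T)E\subseteq L_x\qquad\mbox{for all }x\in X.
\end{equation}
For $x=\alpha e$, the map $M_x$ is multiplication by $\alpha$, so the image of $M_x-T$ is $\spn v$. For $x=\beta e$, we find in the same way that the image is $\spn e$. Now let $x$ be a non-zero vector of $\spn v$. Then $e,x$ is a basis of $E$, and $M_xx=\tau x-\delta e$. So
$$(M_x-T)e=x-\alpha e,\qquad (M_x-T)x=(\tau-\beta)x-\delta e=\frac{\delta}{\alpha}(x-\alpha e),$$
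which proves (\ref{eq:image}).

Consider the line of type I with parameters $m$ and $c$. Choose $x\in X$ with $Tm+c\in L_x$. By (\ref{eq:image}),
$$M_xm+c=(M_x-T)m+(Tm+c)\in L_x ,$$
so the point $(x,M_xm+c)$ of this line belongs to $B$.
\end{proof}

\begin{remark}
Lemma \ref{lem:typeI} is the field reduction argument for linear blocking sets, in dual form. Regard a line of type I as a vector $(m,c)$ of $\F_q^4$. The points of $\{x\}\times L_x$ block all such lines in the hyperplane $\{(m,c)\mid Tm+c\in L_x\}$. These $q+1$ hyperplanes pass through the subspace $\{(m,-Tm)\mid m\in E\}$, so they cover $\F_q^4$. We have chosen $T$ so that all but two elements of $X$ lie on one line of $E$. This is what controls the lines of type II.
\end{remark}

\begin{lemma}\label{lem:typeII}
Let $L\neq\spn v$ be a direction. The line $(x+L)\times(y+L)$ is disjoint from $B$ if and only if $x\in L$ and $L\neq\spn e$.
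\end{lemma}
\begin{proof}
If the coset $x+L$ contains an element $z\in X$ with $L_z\neq L$, then $L_z$ meets $y+L$, so the line meets $B$.

Suppose that $x\notin L$. Since $L\neq\spn v$, the coset $x+L$ contains a non-zero vector $z$ of $\spn v$, and $z\in X$. If $L_z\neq L$, we are done. If $L_z=L$, then $z-\alpha e\in L$. So $\alpha e\in x+L$, and we are done because $L_{\alpha e}=\spn v\neq L$.

Suppose now that $x\in L$. If $L=\spn e$, then again $\alpha e\in x+L$, and the line meets $B$. If $L\neq\spn e$, then $L\cap X=\emptyset$, since $X$ consists of non-zero vectors of $\spn e$ and $\spn v$. In this case the line is disjoint from $B$.
\end{proof}

So for each direction $L\neq\spn e,\spn v$, the set $B$ misses exactly $q$ of the $q^2$ affine lines through $P_L$. This yields our main result.

\begin{theorem}\label{th:main}
For every prime power $q\geq 3$, there is an affine plane of order $q^2$ with a blocking set of size $q^2+3q-2$.
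\end{theorem}
\begin{proof}
An admissible pair exists by Lemma \ref{lem:pairs}. Let $B$ be as in Definition \ref{def:B}, choose a direction $L_0\neq\spn e,\spn v$, and put
$$S=B\cup\{P_L\mid L\neq\spn e,\ L\neq L_0\}.$$
Then $|S|=q^2+2q-1$. The set $S$ meets the line at infinity, and it meets every line of type I by Lemma \ref{lem:typeI}. A line of type II with direction $L\neq\spn e,L_0$ contains $P_L\in S$. By Lemma \ref{lem:typeII}, the lines of type II with direction $\spn e$ meet $B$, and exactly $q$ lines with direction $L_0$ are disjoint from $S$. Lemma \ref{lem:trade}, with $P=P_{L_0}$ and $u=q$, gives a blocking set of size $q^2+3q-2$ in an affine plane of order $q^2$.
\end{proof}

Combining this with Theorem \ref{th:low}, we obtain the order of magnitude of $b(q^2)-q^2$.

\begin{corollary}\label{cor:main}
For every prime power $q\geq 3$, we have $q^2+q+1\leq b(q^2)\leq q^2+3q-2$.
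\end{corollary}

Two basic tools for blocking sets of $PG(2,n)$ are closely tied to Theorem \ref{th:jam}. A point of a blocking set $S$ that lies on a tangent line lies on at least $2n+1-|S|$ tangent lines \cite{BB}, and a blocking set with at most $2n$ points contains a unique minimal blocking set (see \cite{Szonyi} and \cite[Corollary 1]{LSV}). In $\Pi$, both statements already fail for sets of size $n+O(\sqrt n)$.

\begin{corollary}
(1) The plane $\Pi$ has a blocking set of size $q^2+3q-1$ with a point that lies on exactly one tangent line.

(2) The plane $\Pi$ has a blocking set of size $q^2+3q$ that contains two distinct minimal blocking sets.
\end{corollary}
\begin{proof}
(1) Add a point of the removed line $\ell_0$ to the set of Theorem \ref{th:main}. The only tangent line through this point is $\ell_0$.

(2) By Lemmas \ref{lem:typeI} and \ref{lem:typeII}, both
$$S_1=B\cup\{P_L\mid L\neq\spn e\}\quad\mbox{and}\quad S_2=B\cup\{P_{\spn v}\}\cup(\{0\}\times\spn e)$$
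are blocking sets of $\Pi$, while $S_1\cap S_2=B\cup\{P_{\spn v}\}$ is not. So a minimal blocking set contained in $S_1$ differs from one contained in $S_2$. Finally, $|S_1\cup S_2|=q^2+3q$.
\end{proof}

By varying $\alpha$ and $v$, we obtain disjoint copies of $B$, and these give multiple blocking sets.

\begin{theorem}\label{th:tfold}
Let $q\geq 3$ be a prime power and let $1\leq t\leq q/3$. Then there is an affine plane of order $q^2$ with a $t$-fold blocking set of size at most $t(q^2+3q-t-1)$.
\end{theorem}
\begin{proof}
Choose $t$ pairwise disjoint admissible pairs $(\alpha_i,\beta_i)$, and choose vectors $v_i$ and a direction $L_0$ such that $\spn e,\spn{v_1},\ldots,\spn{v_t},L_0$ are distinct directions. The sets $X_i$ of Definition \ref{def:B} are pairwise disjoint, and hence so are the sets
$$S_i=B(\alpha_i,\beta_i,v_i)\cup\{P_{\spn{v_i}}\},\qquad i=1,\ldots,t.$$
Call a line \emph{special} if it has the form $L\times(y+L)$ with $L\neq\spn e$. By Lemmas \ref{lem:typeI} and \ref{lem:typeII}, every line of $\Pi$ that is not special meets every $S_i$, and the special line $\ell_0=L_0\times L_0$ meets none of them.

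Let $Y\subseteq E$ be a union of $t$ cosets of $\spn e$. Every special line contains exactly $t$ points of $\{0\}\times Y$. Put $Z=\{0\}\times(Y\setminus L_0)$. This set has $t(q-1)$ points, and it is disjoint from $\ell_0$ and from the sets $S_i$.

Every special line with direction $L_0$, other than $\ell_0$, has $t$ points in $Z$. For each of the $q-1$ directions $L\neq\spn e,L_0$, exactly $t$ special lines with direction $L$ have $t-1$ points in $Z$, and the others have $t$ points in $Z$. If $L=\spn{v_i}$, then $P_{\spn{v_i}}$ supplies the missing point. For the remaining $q-1-t$ directions $L$, we add to each of the $t$ deficient lines one of its points $(x,y)$ with $x\neq 0$. Such a point has $x\in L\setminus\{0\}$, so it does not belong to $\ell_0$, to $Z$, or to any $S_i$.

The sets $S_i$, the set $Z$ and the added points together avoid $\ell_0$ and meet every other line of $\Pi$ at least $t$ times. Their union has at most
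$$t(q^2+q+1)+t(q-1)+t(q-1-t)=t(q^2+3q-t-1)$$
points.
\end{proof}

Since $t(3q-t)<q^2$ for $t\leq q/3$, these sets are smaller than the bound $(t+1)q^2-t$ of Theorem \ref{th:jam} throughout this range. For fixed $t$, their size is $tn+O(\sqrt n)$, where $n=q^2$, and a $t$-fold blocking set of any affine plane of order $n$ has at least $tn$ points.

\section{Small blocking sets in affine planes obtained from Andr\'e planes}\label{sec:andre}
In this section, $q\geq 3$ and $n=q^h$ with $h>q$. We write $F=\F_n$, and $\Tr$ and $\mathrm N$ denote the trace and the norm from $F$ to $\F_q$. Subspaces and dimensions are taken over $\F_q$.

Let $D=\{m\in F\mid \mathrm N(m)=1\}$, so that $|D|=(n-1)/(q-1)$. We consider the Andr\'e plane \cite{Andre} with point set $F^2$ and lines
$$x=c,\qquad y=mx+c\quad(m\notin D),\qquad y=mx^q+c\quad(m\in D),$$
where $c\in F$. This is an affine plane because $\mathrm N(b/a)=\mathrm N(b/a^q)$ for all $a,b\in F$ with $a\neq0$. The lines of the first two kinds are lines of $AG(2,n)$, and we call them \emph{old} lines. The lines $y=x^q+c$ are the cosets of the subspace
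$$W=\{(x,x^q)\mid x\in F\}.$$
We will construct a linear blocking set of $PG(2,n)$ that misses exactly $n/q$ of these cosets. Fix an element $\xi$ with $F=\F_q(\xi)$.

\begin{lemma}\label{lem:indep}
The $q+1$ elements $1$ and $1/(\xi+t)$, $t\in\F_q$, are linearly independent over $\F_q$.
\end{lemma}
\begin{proof}
Suppose that $a+\sum_t a_t/(\xi+t)=0$, with coefficients in $\F_q$. Clearing denominators gives a polynomial of degree at most $q<h$ with root $\xi$, which must be the zero polynomial. So the rational function $a+\sum_t a_t/(X+t)$ is zero, and all its coefficients vanish.
\end{proof}

Since the trace form is non-degenerate, Lemma \ref{lem:indep} shows that
$$Y=\{z\in F\mid \Tr(z)=0\mbox{ and }\Tr(z/(\xi+t))=0\mbox{ for all }t\in\F_q\}$$
has dimension $h-q-1$. Hence $V=\{(x,y)\in F^2\mid y-x\in Y\}$ has dimension $2h-q-1$.

\begin{lemma}\label{lem:K}
There is an $(h-1)$-dimensional subspace $K$ of $V$ such that $K\cap(\xi+t)W=\{0\}$ for all $t\in\F_q$.
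\end{lemma}
\begin{proof}
Put $\lambda=\xi+t$. The vector $\lambda(x,x^q)$ belongs to $V$ if and only if $x^q-x\in\lambda^{-1}Y$. The map $x\mapsto x^q-x$ has kernel $\F_q$ and image $\ker\Tr$, and $\lambda^{-1}Y\subseteq\ker\Tr$. So $V\cap\lambda W$ has dimension $h-q$, that is, codimension $h-1$ in $V$.

A vector space over $\F_q$ is not a union of $q$ proper subspaces. We can therefore choose $h-1$ vectors of $V$ one after the other, in such a way that they are independent modulo each of the $q$ subspaces $V\cap(\xi+t)W$. Their span is the required $K$.
\end{proof}

Using Lemma \ref{lem:indep} once more, choose $w\in F$ such that
\begin{equation}\label{eq:w}
\Tr\left(\frac{w}{\xi+t}\right)=t\quad\mbox{for } t\in\F_q\setminus\{1\},\qquad \Tr\left(\frac{w}{\xi+1}\right)=0 .
\end{equation}
Put $u=(0,w)\in F^2$ and
$$A=K\cup\bigcup_{t\in\F_q}\frac{1}{\xi+t}\,(u+K).$$
Then $|A|\leq(q+1)q^{h-1}$. Let $\Delta$ be the set of points at infinity of $AG(2,n)$ determined by the non-zero vectors of $K$. Then $|\Delta|\leq (q^{h-1}-1)/(q-1)$.

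\begin{lemma}\label{lem:old}
Every line of $AG(2,n)$ whose point at infinity is not in $\Delta$ meets $A$.
\end{lemma}
\begin{proof}
Consider the subspace
$$U=\{(k+au,\ a\xi+c)\mid k\in K,\ a,c\in\F_q\}$$
of $F^2\times F=F^3$. It has dimension $h+1$. A line of $PG(2,n)$ is a subspace of dimension $2h$ of the $3h$-dimensional space $F^3$, so it contains a non-zero vector of $U$. If $a=c=0$, this vector defines a point of $\Delta$. Otherwise it defines the affine point $(k+au)/(a\xi+c)$, which belongs to $A$.
\end{proof}

\begin{lemma}\label{lem:new}
The line $y=x^q+c$ meets $A$ if and only if $\Tr(c)\neq 1$.
\end{lemma}
\begin{proof}
The map $\pi(x,y)=y-x^q$ is $\F_q$-linear with kernel $W$, and we have to determine $\pi(A)$. Note that $\Tr(\pi(x,y))=\Tr(y-x)$. Since $K\subseteq V$, the definition of $Y$ shows that $\pi(\lambda^{-1}K)\subseteq\ker\Tr$ for $\lambda=1$ and for every $\lambda=\xi+t$.

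Let $\lambda=\xi+t$. By Lemma \ref{lem:K}, $\pi$ is injective on $\lambda^{-1}K$, and comparing dimensions gives $\pi(\lambda^{-1}K)=\ker\Tr$. Consequently
$$\pi(\lambda^{-1}(u+K))=\{c\in F\mid\Tr(c)=\Tr(w/\lambda)\}.$$
By (\ref{eq:w}), the values $\Tr(w/(\xi+t))$, $t\in\F_q$, are exactly the elements of $\F_q\setminus\{1\}$. As $\pi(K)\subseteq\ker\Tr$, the lemma follows.
\end{proof}

\begin{theorem}\label{th:andre}
Let $q\geq 3$ be a prime power and let $n=q^h$ with $h>q$. Then there is an affine plane of order $n$ with a blocking set of size less than $n+3n/(q-1)$.
\end{theorem}
\begin{proof}
We work in the projective completion of the Andr\'e plane. Let $S$ consist of $A$, the points of $\Delta$ that lie on old lines, and the points at infinity of the lines $y=mx^q$ with $m\in D\setminus\{1\}$. Then $S$ meets the line at infinity and all lines $y=mx^q+c$ with $m\in D\setminus\{1\}$, and it meets every old line by Lemma \ref{lem:old}. By Lemma \ref{lem:new}, the lines disjoint from $S$ are the $q^{h-1}$ parallel lines $y=x^q+c$ with $\Tr(c)=1$. Lemma \ref{lem:trade} gives an affine blocking set with fewer than
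$$(q+1)q^{h-1}+\frac{q^{h-1}}{q-1}+\frac{n}{q-1}+q^{h-1}=n+\frac nq+\frac{2n}{q-1}$$
points, and this is less than $n+3n/(q-1)$.
\end{proof}

\begin{corollary}
For every prime $p$ and every $\varepsilon>0$, there are infinitely many odd powers $n$ of $p$ with $b(n)<(1+\varepsilon)n$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{th:andre} with $q\geq 3$ an odd power of $p$ such that $3/(q-1)<\varepsilon$, and with any odd $h>q$.
\end{proof}

\begin{remark}
Our results do not determine the coefficient of $q$ in $b(q^2)$, which lies between $1$ and $3$. They say nothing about prime orders, or about orders such as $p^3$. Moreover, in both constructions the line that is removed differs from the original line at infinity, so we make no claim about the smallest blocking sets of affine translation planes.
\end{remark}

The bounds on $b(n)$ obtained in this paper are collected in Table 1.

\begin{center}
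\begin{tabular}{|c|c|c|}\hline
$n$ & lower bound & upper bound\\
\hline
$q^2$ & $n+\sqrt n+1$ & $n+3\sqrt n-2$\\
$q^h$, $h>q$ & $n+\sqrt n$ & $n+3n/(q-1)$\\ \hline
\end{tabular}

\vspace{0.3cm}

{\sl Table 1: Bounds on the smallest size $b(n)$ of a blocking set in an affine plane of order $n$, for prime powers $q\geq 3$}
\end{center}

\end{document}
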